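\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theointro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\st}{\mathrm{st}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the integrable measure equivalence rigidity of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a right-angled Artin group with finite outer automorphism group. Horbez and Huang showed that a countable group with bounded finite subgroups that admits an $(L^1,L^0)$-measure equivalence coupling to $G$ is finitely generated and quasi-isometric to $G$. We give an elementary proof. It uses no measured groupoids, boundary dynamics or buildings, and it quotes no earlier rigidity theorem in measure equivalence or in quasi-isometry.
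\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and statement}

Following Gromov \cite{Gro}, a \emph{measure equivalence coupling} between countable groups $G$ and $H$ is a non-null standard measure space $(\Omega,\mu)$ carrying commuting free measure-preserving actions of $G$ and $H$, each with a Borel fundamental domain of finite measure. A coupling alone says little about large-scale geometry, since any two infinite amenable groups admit one \cite{OW}. Integrability conditions, as studied by Bader, Furman and Sauer \cite{BFS}, restore some geometric information.

Suppose that $G$ is finitely generated, with word length $|\cdot|$. Given a fundamental domain $X$ for $G$, define the cocycle $c:H\times X\to G$ by requiring that $c(h,x)hx\in X$. One calls $\Omega$ an \emph{$(L^1,L^0)$-measure equivalence coupling from $H$ to $G$} if $X$ can be chosen so that
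\[\int_X|c(h,x)|\,d\mu(x)<+\infty\qquad\text{for all }h\in H.\]
A group has \emph{bounded finite subgroups} if the orders of its finite subgroups are bounded. Our purpose is to give a simple proof of the main theorem of \cite{HH23}.

\begin{theointro}[Horbez--Huang]\label{theo:main}
Let $G$ be a right-angled Artin group with $|\Out(G)|<+\infty$, and let $H$ be a countable group with bounded finite subgroups. If there is an $(L^1,L^0)$-measure equivalence coupling from $H$ to $G$, then $H$ is finitely generated and quasi-isometric to $G$.
\end{theointro}

The original proof builds on the groupoid-theoretic analysis of \cite{HH22}, on Huang's study of extension graphs \cite{Hua}, and on the blow-up buildings of Huang and Kleiner \cite{HK}. To these it adds a strong ICC property obtained from dynamics on a Roller boundary, an extension of Bowen's growth theorem \cite[Appendix~B]{Aus} to infinitely generated groups, and a structure theory for stabilizers in the extension graph.

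We assume none of this. Apart from standard facts on right-angled Artin groups, recalled in Section~\ref{sec:raag}, we quote two classical results.
\begin{itemize}
\item \emph{Justin's theorem} \cite{Jus}: a finitely generated group of at most linear growth is virtually cyclic.
\item \emph{The \v{S}varc--Milnor lemma} \cite[Proposition~I.8.19]{BH}: a group acting on a connected locally finite graph, with finite vertex stabilizers and finitely many orbits of vertices, is finitely generated and quasi-isometric to the graph.
\end{itemize}

\subsection{Discussion of the proof}

Let $V$ be the set of conjugates of the standard generators of $G$. A \emph{standard line} is a left coset of the subgroup generated by one standard generator.

\medskip\noindent
\textbf{Step 1: An action of $H$ on $G$ that preserves standard lines.}
Every element of $G$ spends a definite proportion of its length in each direction $\sfw\in V$. Given a self-coupling of $G$ and $\sfv\in V$, we record these proportions for the image of $\sfv^n$ under the cocycle. This gives a sequence of random Markov kernels on $V$, which is asymptotically equivariant. The same can be done in the opposite direction, and a non-amenability inequality (Lemma~\ref{lemma:gap}) forces the two limit kernels to be mutually inverse permutations. The same inequality replaces the strong ICC property in Furman's method for producing an action of $H$.

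\medskip\noindent
\textbf{Step 2: Stabilizers of standard lines are virtually cyclic.}
The integral of $|c(h,\cdot)|$ is a length function on $H$, and a direct count shows that it has linear growth on the stabilizer of a line. This bounds the index of every infinite finitely generated subgroup, so infinitely generated stabilizers need no separate treatment.

\medskip\noindent
\textbf{Step 3: Reordering the standard lines.}
Step 1 also gives a random metric on $G$ whose law is $H$-invariant. Its median defines a locally finite $H$-invariant graph with vertex set $G$. By Step 2, each line can be enumerated by $\Z$ compatibly with this graph. Shifting along these enumerations defines a new simply transitive action of $G$, which shows that the graph is bi-Lipschitz equivalent to $G$. This replaces both the analysis of factor actions and the blow-up buildings.

\subsection{Relation to earlier work}

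The outline, namely to make $H$ act, to control stabilizers of lines, and to straighten the action, is that of \cite{HH23}. Several intermediate statements are also known. Lemma~\ref{lemma:aut} is due to Huang \cite[Section~4]{Hua}. Proposition~\ref{prop:self} is derived in \cite[Section~6.2]{HH23} from \cite{HH22}, and Escalier and Horbez \cite{EH} extend it to graph products. The proof of Proposition~\ref{prop:action} is Furman's argument \cite{Fur}, as developed in \cite{MS,Kid,BFS}, and the count in Lemma~\ref{lemma:cocompact} is taken from \cite[Section~4.3]{HH23}. The count in Proposition~\ref{prop:linear} is a variant of Bowen's; see also \cite{DKLMT}.

The map $\beta$ below is a form of the hyperplane cocycle of a cube complex \cite{NR}, and Lemma~\ref{lemma:gap} adapts the classical proof that non-abelian free groups are not inner amenable \cite{Eff}. Playing an asymptotically equivariant map against a commuting subgroup is an idea from Ozawa's work on bi-exactness \cite{Oza}, used in measure equivalence by Sako \cite{Sak} and developed by Chifan and Sinclair \cite{CS}. For graph products, relative bi-exactness appears in \cite{Oya,Hos}, and Drimbe and Vaes \cite{DV} recognize links in a von Neumann algebraic setting. The end of Step 3 is related to the fact that orbit equivalences and bi-Lipschitz equivalences pass from vertex groups to graph products \cite{HH22,EH}. What appears to be new is the proof of Proposition~\ref{prop:self} by composing kernels, the index bound in Step 2, and the use of the median in Step 3.

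\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the combinatorics of $G$. Steps 1, 2 and 3 occupy Sections~\ref{sec:couplings}, \ref{sec:integrability} and~\ref{sec:proof}, respectively.

\section{Preliminaries on right-angled Artin groups}\label{sec:prelim}

\subsection{Normal forms and centralizers}\label{sec:raag}

Let $\Gamma$ be a finite simplicial graph with vertex set $S$. The right-angled Artin group $G=G_\Gamma$ is generated by $S$, subject to the relations that adjacent vertices commute. We write $d(a,b)=|a^{-1}b|$ for the word metric, $B_R$ for the closed ball of radius $R$ about $1$, and $C(g)$ for the centralizer of $g$. For $T\subseteq S$, let $G_T=\langle T\rangle$. For $v\in S$, let $\lk(v)$ be the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$. A \emph{standard line of type $v$} is a coset $g\langle v\rangle$.

A word $v_1^{k_1}\cdots v_n^{k_n}$, with $v_i\in S$ and $k_i\neq0$, is \emph{reduced} if whenever $v_i=v_j$ with $i<j$, some $v_l$ with $i<l<j$ lies outside $\st(v_i)$. We use the following standard facts \cite{Gre,Ser}. Every $g\in G$ is represented by a reduced word. For any such word, $|g|=\sum|k_i|$, and $g\in G_T$ if and only if all $v_i$ lie in $T$. For $v\in S$, one has $C(v)=G_{\st(v)}$.

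\emph{Until the end of Section~\ref{sec:couplings}, we assume that $|S|\ge2$ and $|\Out(G)|<+\infty$.} Transvections and non-inner partial conjugations have infinite order in $\Out(G)$, so there are none. This means the following \cite{Ser,Lau}.
\begin{itemize}
\item[(O1)] If $u,v\in S$ are distinct, then $\lk(u)\not\subseteq\st(v)$.
\item[(O2)] For every $v\in S$, the set $S\setminus\st(v)$ spans a connected subgraph of $\Gamma$.
\end{itemize}
By (O1), $v$ is the only vertex lying in $\st(u)$ for all $u\in\lk(v)$. Therefore
\begin{equation}\label{eq:centralizer}
\bigcap_{u\in\lk(v)}C(u)=\langle v\rangle .
\end{equation}
In particular $G$ has trivial center.

\subsection{The extension graph and coordinates on \texorpdfstring{$G$}{G}}

Write $g\cdot x=gxg^{-1}$, and let $V=G\cdot S\subseteq G$. The \emph{extension graph} $\Gamma^e$ of Kim and Koberda \cite{KK} has vertex set $V$, and two distinct vertices are adjacent when they commute. Conjugation embeds $G$ in $\Aut(\Gamma^e)$. Abelianizing shows that each $\sfv\in V$ is conjugate to exactly one element of $S$, its \emph{type}, and that $V\cap\langle v\rangle=\{v\}$ for $v\in S$. For $\sfw\in V$, let
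\[P_\sfw=\{g\in G\mid \sfw\in g\cdot S\}.\]
Then $P_{g\cdot\sfw}=gP_\sfw$, and $P_w=G_{\st(w)}$ for $w\in S$.

The group $G$ acts on $\ell^1(V)$, whose norm is denoted by $\|\cdot\|$, and on the set $\Prob(V)$ of probability measures. The assignment $v\mapsto(\delta_v,v)\in\ell^1(V)\rtimes G$ respects the relations of $G$. So there is a map $\beta:G\to\ell^1(V)$ such that
\[\beta(v)=\delta_v\quad(v\in S),\qquad \beta(gh)=\beta(g)+g\cdot\beta(h)\quad(g,h\in G).\]
We write $\beta_\sfv(g)\in\Z$ for the coordinate of $\beta(g)$ at $\sfv$.

\begin{lemma}\label{lemma:beta}
The following hold.
\begin{enumerate}
\item For all $a,b\in G$, one has $\|\beta(a)-\beta(b)\|=d(a,b)$.
\item If $u,u'\in S$ do not commute, then $\beta_u(g)\beta_{u'}(g)=0$ for all $g\in G$.
\item If $\sfv,\sfw\in V$ commute, then $P_\sfv\cap P_\sfw\neq\emptyset$.
\item If $u\in S$ and $\sfw\in V$ do not commute, then $\beta_u$ is constant on $P_\sfw$.
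\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=v_1^{k_1}\cdots v_n^{k_n}$ be reduced, and let $\sfv_i=(v_1^{k_1}\cdots v_{i-1}^{k_{i-1}})\cdot v_i$. Then $\beta(g)=\sum k_i\delta_{\sfv_i}$. If $\sfv_i=\sfv_j$ with $i<j$, then $v_i=v_j$ and $v_i^{k_i}\cdots v_{j-1}^{k_{j-1}}\in C(v_i)=G_{\st(v_i)}$, contradicting reducedness. So $\|\beta(g)\|=|g|$, which gives (1). Likewise, if $\sfv_j=u\in S$, then $v_j=u$ and $v_1,\dots,v_{j-1}\in\st(u)$. This gives (2).

For (3), we may assume after conjugating that $\sfv=v\in S$. Write $\sfw=g\cdot w$ with $w\in S$, and let $r:G\to G_{\st(v)}$ be the retraction that kills the other generators. As $\sfw\in G_{\st(v)}$, we have $\sfw=r(g)\cdot r(w)$. Hence $r(w)=w$ and $r(g)\in P_v\cap P_\sfw$.

For (4), let $w$ be the type of $\sfw$, so that $P_\sfw$ is a left coset of $G_{\st(w)}$. For $g\in P_\sfw$ and $s\in\st(w)$ we have $\beta(gs)-\beta(g)=\delta_{g\cdot s}$. Here $g\cdot s$ commutes with $\sfw$, so it differs from $u$.
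\end{proof}

For $u\in S$ and $\sfw\in V\setminus C(u)$, let $\pi_u(\sfw)$ be the value of $\beta_u$ on $P_\sfw$. The cocycle relation gives $\pi_u(u\cdot\sfw)=\pi_u(\sfw)+1$. By Lemma~\ref{lemma:beta}(3), $\pi_u$ takes the same value on adjacent vertices of $V\setminus C(u)$.

\begin{lemma}\label{lemma:gap}
For every $v\in S$ and every $\nu\in\Prob(V)$, one has
\[1-\nu(v)\le\sum_{u\in\lk(v)}\|u\cdot\nu-\nu\|.\]
\end{lemma}

\begin{proof}
Let $A_u$ and $A_u^+$ be the subsets of $V\setminus C(u)$ on which $\pi_u=0$ and $\pi_u\ge0$, respectively. Then $A_u^+=A_u\sqcup u\cdot A_u^+$, so $\nu(A_u)\le\|u\cdot\nu-\nu\|$. It is thus enough to show that the sets $A_u$, for $u\in\lk(v)$, cover $V\setminus\{v\}$.

Let $\sfw\neq v$. By \eqref{eq:centralizer}, some $u\in\lk(v)$ does not commute with $\sfw$. If $\sfw\notin A_u$, then $\beta_u$ is nowhere zero on $P_\sfw$. By (O1), some $u'\in\lk(v)$ does not commute with $u$. As $1\in P_{u'}$, Lemma~\ref{lemma:beta}(4) shows that $\beta_u$ vanishes on $P_{u'}$. So $P_\sfw\cap P_{u'}=\emptyset$, and $\sfw\notin C(u')$ by Lemma~\ref{lemma:beta}(3). Finally $\pi_{u'}(\sfw)=0$ by Lemma~\ref{lemma:beta}(2), so $\sfw\in A_{u'}$.
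\end{proof}

\subsection{Automorphisms of the extension graph}

\begin{lemma}[Huang]\label{lemma:aut}
For every $\alpha\in\Aut(\Gamma^e)$ and $a\in G$, there is a unique $\bar\alpha(a)\in G$ such that $\alpha(a\cdot S)=\bar\alpha(a)\cdot S$. This defines an action of $\Aut(\Gamma^e)$ on $G$ which extends left multiplication, and has the following properties.
\begin{enumerate}
\item Each $\bar\alpha$ maps standard lines onto standard lines.
\item If $a,b$ lie on a standard line of type $v$, and $w\in G_{\lk(v)}$, then
\[d(\bar\alpha(aw),\bar\alpha(bw))=d(\bar\alpha(a),\bar\alpha(b)).\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that for every $\sfv\in V$, the set $D=S\setminus C(\sfv)$ spans a connected subgraph. Let $v$ be the type of $\sfv$. By Lemma~\ref{lemma:beta}(3), every generator commuting with $\sfv$ lies in $\st(v)$. So $D$ contains $S\setminus\st(v)$, which is connected by (O2). Every vertex of $\lk(v)$ has a neighbour in $S\setminus\st(v)$ by (O1). And if $v\in D$, then $\sfv\neq v$, so $v$ has a neighbour in $D$ by \eqref{eq:centralizer}. Hence $D$ is connected.

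Now let $\Delta=\alpha(a\cdot S)$. As $\Delta$ is the image of $S$ under an automorphism of $\Gamma^e$, the set $\Delta\setminus C(\sfv)$ is also connected for every $\sfv\in V$. Choose $p\in G$ minimizing $\sum_{\sfw\in\Delta}d(p,P_\sfw)$. We claim that $\Delta=p\cdot S$. After translating $\Delta$, we may assume that $p=1$. Since $|\Delta|=|S|$, it suffices to show that $1\in P_\sfw$ for all $\sfw\in\Delta$.

Suppose that $1\notin P_{\sfw_0}$ for some $\sfw_0\in\Delta$. Let $u^\eps$, with $u\in S$ and $\eps=\pm1$, be the first letter of a shortest word representing an element of $P_{\sfw_0}$. Thus $d(u^\eps,P_{\sfw_0})<d(1,P_{\sfw_0})$. If $\sfw\in V\cap C(u)$, then $uP_\sfw=P_\sfw$, so $d(u^\eps,P_\sfw)=d(1,P_\sfw)$. In particular $\sfw_0\notin C(u)$. If $\sfw\in V\setminus C(u)$, then Lemma~\ref{lemma:beta}(1) shows that $d(u^\eps,P_\sfw)<d(1,P_\sfw)$ if and only if $\eps\pi_u(\sfw)>0$. This holds for $\sfw_0$, and therefore, by connectedness, for all $\sfw\in\Delta\setminus C(u)$. So the sum is smaller at $u^\eps$ than at $1$, a contradiction.

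This proves that $\bar\alpha(a)$ exists. It is unique because an element $g$ with $g\cdot S=S$ fixes every generator, and so is trivial. Uniqueness shows that we obtain an action extending left multiplication.

We prove (1). By \eqref{eq:centralizer}, $b\in a\langle v\rangle$ if and only if $a\cdot\lk(v)\subseteq b\cdot S$. Let $v'$ be the type of $\alpha(a\cdot v)$. Then $\alpha(a\cdot\lk(v))=\bar\alpha(a)\cdot\lk(v')$, and therefore $\bar\alpha(a\langle v\rangle)=\bar\alpha(a)\langle v'\rangle$.

It suffices to prove (2) for $w\in\lk(v)$. As $(aw)\cdot v=a\cdot v$, the lines $a\langle v\rangle$ and $aw\langle v\rangle$ are mapped to lines of the same type $v'$. Each of the lines $a\langle w\rangle$ and $b\langle w\rangle$ meets $a\langle v\rangle$ in exactly one point, so its image is not of type $v'$. Let $\chi:G\to\Z$ be the exponent sum of $v'$. Then $\chi(\bar\alpha(aw))=\chi(\bar\alpha(a))$ and $\chi(\bar\alpha(bw))=\chi(\bar\alpha(b))$. Since $\chi$ is isometric on lines of type $v'$, (2) follows.
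\end{proof}

\section{From couplings to actions}\label{sec:couplings}

No integrability is assumed in this section. We discard invariant null sets without further mention. Convergence \emph{in measure} means convergence in measure on every set of finite measure. A map to $\Aut(\Gamma^e)$ is measurable if its evaluation at each vertex is.

\subsection{Self-couplings}

\begin{prop}\label{prop:self}
Let $(\Sigma,\mu)$ be a measure equivalence coupling between $G$ and a second copy $G'$ of $G$. Then there is a measurable map $f:\Sigma\to\Aut(\Gamma^e)$ such that $f_{gg'\sigma}=g'f_\sigma g^{-1}$ for all $g\in G$, all $g'\in G'$ and almost every $\sigma\in\Sigma$.
\end{prop}

We write $V'\subseteq G'$ for the second copy of $V$. For distinct $a,b\in G'$, define $\zeta(a,b)\in\Prob(V')$ by
\[\zeta(a,b)(\sfw)=\frac{|\beta_\sfw(a)-\beta_\sfw(b)|}{d(a,b)},\]
and let $\zeta(a,a)$ be the uniform measure on $a\cdot S$. Then $\zeta(g'a,g'b)=g'\cdot\zeta(a,b)$. By Lemma~\ref{lemma:beta}(1), for all $a\neq b$ and all $\tilde a,\tilde b$,
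\begin{equation}\label{eq:zeta}
\|\zeta(a,b)-\zeta(\tilde a,\tilde b)\|\le 2\,\frac{d(a,\tilde a)+d(b,\tilde b)}{d(a,b)}.
\end{equation}

A \emph{chart} is a measurable map $\rho:\Sigma\to G'$ such that $\rho(g'\sigma)=g'\rho(\sigma)$ for all $g'\in G'$. Charts correspond to fundamental domains $\rho^{-1}(1)$ for $G'$. Given a chart $\rho$ and $\sfv\in V\subseteq G$, let
\[M^{\rho,n}_\sigma(\sfv)=\zeta\big(\rho(\sigma),\rho(\sfv^n\sigma)\big)\in\Prob(V').\]

\begin{lemma}\label{lemma:chart}
For any two charts $\rho,\tilde\rho$ and any $\sfv\in V$, the functions $\sigma\mapsto\|M^{\rho,n}_\sigma(\sfv)-M^{\tilde\rho,n}_\sigma(\sfv)\|$ tend to $0$ in measure as $n\to+\infty$.
\end{lemma}

\begin{proof}
These functions are $G'$-invariant, so we work on the finite measure space $G'\backslash\Sigma$, identified with $Y=\rho^{-1}(1)$. The function $D(\sigma)=d(\rho(\sigma),\tilde\rho(\sigma))$ descends to this space, and $G$ acts there preserving the measure. By \eqref{eq:zeta}, it suffices to show that
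\[\frac{D(\sigma)+D(\sfv^n\sigma)}{d(\rho(\sigma),\rho(\sfv^n\sigma))}\]
tends to $0$ in measure. Both terms of the numerator have a law independent of $n$. The denominator is at most $R$ on a set of measure $\mu(\sfv^nY\cap B_RY)$, where $B_R\subseteq G'$. This tends to $0$ for every $R$. Indeed, up to sets of arbitrarily small measure, $Y$ and $B_RY$ are covered by finitely many translates of a fundamental domain for $G$, and $\sfv$ has infinite order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:self}]
Fix a chart $\rho$, write $M^n=M^{\rho,n}$ and $Y=\rho^{-1}(1)$, and normalize $\mu(Y)=1$. For $g\in G$, the map $\tilde\rho(\sigma)=\rho(g\sigma)$ is a chart, and $M^{\tilde\rho,n}_\sigma(\sfv)=M^n_{g\sigma}(g\cdot\sfv)$. Using Lemma~\ref{lemma:chart}, we get for all $g\in G$, $g'\in G'$ and $\sfv\in V$ that
\begin{equation}\label{eq:M}
M^n_{g'\sigma}(\sfv)=g'\cdot M^n_\sigma(\sfv),\qquad \|M^n_{g\sigma}(g\cdot\sfv)-M^n_\sigma(\sfv)\|\to0\ \text{ in measure}.
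\end{equation}
Exchanging the roles of $G$ and $G'$ gives $N^n_\sigma(\sfw)\in\Prob(V)$, for $\sfw\in V'$, such that
\begin{equation}\label{eq:N}
N^n_{g\sigma}(\sfw)=g\cdot N^n_\sigma(\sfw),\qquad \|N^n_{g'\sigma}(g'\cdot\sfw)-N^n_\sigma(\sfw)\|\to0\ \text{ in measure}.
\end{equation}

View $M^n_\sigma$ and $N^n_\sigma$ as stochastic matrices, with entries $M^n_\sigma(\sfv,\sfw)$ and $N^n_\sigma(\sfw,\sfv)$. Choose a subsequence along which all of the countably many entries converge weak-$*$ in $L^\infty(\Sigma)$. All limits below are taken along it. The limit matrices $M_\sigma$ and $N_\sigma$ are non-negative, and their row sums are at most $1$. By \eqref{eq:M} and \eqref{eq:N}, they are equivariant:
\[M_{gg'\sigma}(g\cdot\sfv,g'\cdot\sfw)=M_\sigma(\sfv,\sfw),\qquad N_{gg'\sigma}(g'\cdot\sfw,g\cdot\sfv)=N_\sigma(\sfw,\sfv).\]

\emph{Composing the kernels.} We claim that for every $v\in S$,
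\begin{equation}\label{eq:key}
I_n:=\int_Y\sum_{\sfw\in V'}M^n_y(v,\sfw)\big(1-N_y(\sfw,v)\big)\,d\mu(y)\longrightarrow0.
\end{equation}
Fix $n$, and define elements of $\Prob(V)$ by
\[K^k_\sigma=\sum_{\sfw\in V'}M^n_\sigma(v,\sfw)\,N^k_\sigma(\sfw),\qquad \nu_k=\int_YK^k_y\,d\mu(y).\]
Since $\sum_\sfw M^n_y(v,\sfw)=1$, weak-$*$ convergence gives $1-\nu_k(v)\to I_n$ as $k\to+\infty$.

Let $u\in\lk(v)$. The equality in \eqref{eq:N} gives $\|K^k_{uy}-u\cdot K^k_y\|\le\|M^n_{uy}(v)-M^n_y(v)\|$. Hence
\[\Big\|\int_{uY}K^k\,d\mu-u\cdot\nu_k\Big\|\le\eps_n(u),\quad\text{where}\quad\eps_n(u)=\int_Y\|M^n_{uy}(v)-M^n_y(v)\|\,d\mu(y).\]
On the other hand, for $g'\in G'$, the equality in \eqref{eq:M} gives
\[\|K^k_{g'\sigma}-K^k_\sigma\|\le\sum_{\sfw\in V'}M^n_\sigma(v,\sfw)\,\|N^k_{g'\sigma}(g'\cdot\sfw)-N^k_\sigma(\sfw)\|,\]
which tends to $0$ in measure as $k\to+\infty$, by \eqref{eq:N}. As $uY$ is another fundamental domain for $G'$, there is a partition $Y=\bigsqcup_{g'}Y_{g'}$ with $uY=\bigsqcup_{g'}g'Y_{g'}$. By dominated convergence, $\|\int_{uY}K^k\,d\mu-\nu_k\|\to0$. Altogether $\limsup_k\|u\cdot\nu_k-\nu_k\|\le\eps_n(u)$, and Lemma~\ref{lemma:gap} yields
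\[0\le I_n\le\sum_{u\in\lk(v)}\eps_n(u).\]
Since $u\cdot v=v$, each $\eps_n(u)$ tends to $0$ by \eqref{eq:M}. This proves \eqref{eq:key}.

\emph{The limits are permutation matrices.} The integrand in \eqref{eq:key} equals $1$ wherever the column $N_y(\cdot,v)$ is zero, so this column is almost everywhere non-zero. Moreover, each summand is non-negative, so passing to the weak-$*$ limit gives $M_y(v,\sfw)(1-N_y(\sfw,v))=0$ almost everywhere on $Y$. By equivariance, the following hold almost everywhere on $\Sigma$: every column of $N_\sigma$ is non-zero, and
\[M_\sigma(\sfv,\sfw)>0\ \Longrightarrow\ N_\sigma(\sfw,\sfv)=1\qquad(\sfv\in V,\ \sfw\in V').\]
The same is true with $M$ and $N$ exchanged. So $M_\sigma$ and $N_\sigma$ are transposes of each other, have entries in $\{0,1\}$, and have no zero row. As their row sums are at most $1$, they are the matrices of a bijection $f_\sigma:V\to V'$ and of its inverse. The map $f$ is measurable and has the required equivariance.

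\emph{Adjacency is preserved.} Let $\sfu,\sfv\in V$ commute, and let $t(\sigma)=f_\sigma(\sfv)\in G'$. Equivariance gives $t(g'\sigma)=g't(\sigma)g'^{-1}$ and $t(\sfu\sigma)=t(\sigma)$. By the first equality, $\tilde\rho(\sigma)=t(\sigma)\rho(\sigma)$ is a chart. By the second, $M^{\tilde\rho,n}_\sigma(\sfu)=t(\sigma)\cdot M^n_\sigma(\sfu)$. Apply Lemma~\ref{lemma:chart}, and pass to the weak-$*$ limit on each level set of $t$. We find that the row $M_\sigma(\sfu,\cdot)=\delta_{f_\sigma(\sfu)}$ is invariant under conjugation by $t(\sigma)$. In other words, $f_\sigma(\sfu)$ commutes with $f_\sigma(\sfv)$. By symmetry $f_\sigma^{-1}$ also preserves commutation, so $f_\sigma\in\Aut(\Gamma^e)$.
\end{proof}

\subsection{An action of \texorpdfstring{$H$}{H}}

Let $(\Omega,\mu)$ be a measure equivalence coupling between $G$ and a countable group $H$, with fundamental domains $X$ for $G$ and $Y$ for $H$.

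\begin{prop}\label{prop:action}
There are a homomorphism $\iota:H\to\Aut(\Gamma^e)$ and a measurable map $\theta:\Omega\to\Aut(\Gamma^e)$ such that $\theta_{gh\omega}=g\theta_\omega\iota(h)^{-1}$ for all $g\in G$, all $h\in H$ and almost every $\omega\in\Omega$.
\end{prop}

\begin{proof}
The quotient of $\Omega^2$ by the diagonal action of $H$ is a self-coupling of $G$, whose fundamental domains are the images of $X\times Y$ and $Y\times X$. Proposition~\ref{prop:self} gives a measurable map $F:\Omega^2\to\Aut(\Gamma^e)$ with
\[F(g_1h\omega_1,g_2h\omega_2)=g_1F(\omega_1,\omega_2)g_2^{-1}.\]
On $\Omega^3$, consider $T=F(\omega_1,\omega_2)F(\omega_2,\omega_3)F(\omega_1,\omega_3)^{-1}$. This map is invariant under the diagonal action of $H$, and under the actions of $G$ on the second and third coordinates. The quotient of $\Omega^3$ by these three actions has finite measure, since $Y\times X\times X$ is a fundamental domain. The action of $G$ on the first coordinate preserves this measure, and conjugates $T$. So for $v\in S$, the law of $T(v)\in V$ is invariant under $\lk(v)$. By Lemma~\ref{lemma:gap}, $T(v)=v$ almost everywhere. By equivariance, $T=\mathrm{id}$ almost everywhere.

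By Fubini's theorem, we can choose $\omega_3$ so that $\theta_\omega=F(\omega,\omega_3)$ satisfies $\theta_{g\omega}=g\theta_\omega$ and $F(\omega_1,\omega_2)=\theta_{\omega_1}\theta_{\omega_2}^{-1}$ almost everywhere. The $H$-invariance of $F$ then reads $\theta_{h\omega_1}^{-1}\theta_{\omega_1}=\theta_{h\omega_2}^{-1}\theta_{\omega_2}$. So $\theta_{h\omega}^{-1}\theta_\omega$ is almost everywhere equal to a constant $\iota(h)$, and this formula shows that $\iota$ is a homomorphism.
\end{proof}

Through $\iota$ and Lemma~\ref{lemma:aut}, the group $H$ acts on the set $G$ and permutes the standard lines. We write this action as $a\mapsto h(a)$. The bijections $\bar\theta_\omega:G\to G$ satisfy
\begin{equation}\label{eq:theta}
\bar\theta_{gh\omega}(h(a))=g\,\bar\theta_\omega(a).
\end{equation}

\begin{lemma}\label{lemma:cocompact}
If $H$ has bounded finite subgroups, then its action on $G$ has finite stabilizers and finitely many orbits.
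\end{lemma}

\begin{proof}
The sets $\Omega_a=\{\omega\mid\bar\theta_\omega(a)=1\}$, for $a\in G$, partition $\Omega$. By \eqref{eq:theta}, each of them is a fundamental domain for $G$, and $h\Omega_a=\Omega_{h(a)}$. Writing $H_a$ for the stabilizer of $a$, we get
\[\mu(X)=\sum_{h\in H}\mu(h\Omega_a\cap Y)=|H_a|\sum_{b\in H(a)}\mu(\Omega_b\cap Y).\]
So $H_a$ is finite, and the orbit of $a$ contributes $\mu(X)/|H_a|$ to the finite sum $\mu(Y)=\sum_{b\in G}\mu(\Omega_b\cap Y)$. As the orders $|H_a|$ are bounded, there are finitely many orbits.
\end{proof}

\section{Integrability and linear growth}\label{sec:integrability}

The next proposition is the only place where integrability is used. It holds for every right-angled Artin group $G$, including $\Z$.

\begin{prop}\label{prop:linear}
Let $(\Omega,\mu)$ be an $(L^1,L^0)$-measure equivalence coupling from $H$ to $G$, and let $K\subseteq H$ be an infinite subgroup with bounded finite subgroups. Assume that there is a measurable map $L$ from $\Omega$ to the set of standard lines of $G$, such that $L(gh\omega)=gL(\omega)$ for all $g\in G$ and $h\in K$.

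Then $K$ has an infinite cyclic subgroup of finite index.
\end{prop}

\begin{proof}
Let $X$ be a fundamental domain for $G$ whose cocycle $c$ is integrable, and normalize $\mu(X)=1$. The formula $h\bullet x=c(h,x)hx$ defines a measure-preserving action of $H$ on $X$. By the cocycle relation, $\lambda(h)=\int_X|c(h,x)|\,d\mu(x)$ satisfies $\lambda(h_1h_2)\le\lambda(h_1)+\lambda(h_2)$. We claim that there is $A>0$ such that
\begin{equation}\label{eq:linear}
\#\{h\in K\mid\lambda(h)\le r\}\le Ar\qquad\text{for all }r\ge1.
\end{equation}

Choose an integer $R$ and a subset $X_0\subseteq X$ of measure at least $7/8$ such that $L(x)$ meets $B_R$ for all $x\in X_0$, and $X_0$ is covered by $R$ translates of a fundamental domain for $H$. If $h\in K$ and $\lambda(h)\le r$, then by Markov's inequality the set
\[X_h=\{x\in X_0\mid h\bullet x\in X_0\text{ and }|c(h,x)|\le4r\}\]
has measure at least $1/2$.

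Fix $x\in X_0$. Suppose that $x\in X_h$, and let $g=c(h,x)$. The line $gL(x)=L(h\bullet x)$ meets $B_R$, so $g^{-1}\in(L(x)\cap B_{4r+R})B_R$. Standard lines are geodesics, so this leaves at most $(8r+2R+1)|B_R|$ possibilities for $g$. For each $g$, at most $R$ elements $h$ satisfy $hgx\in X_0$. Thus $x$ lies in at most $R(8r+2R+1)|B_R|$ of the sets $X_h$. Integrating over $x$ proves \eqref{eq:linear}.

Since $K$ is infinite and has bounded finite subgroups, it contains an infinite finitely generated subgroup $K_0$. Let $E_n$ be the ball of radius $n$ in $K_0$ for a finite symmetric generating set, and let $\kappa\ge1$ bound $\lambda$ on this generating set. Then $\lambda\le\kappa n$ on $E_n$. By \eqref{eq:linear}, $K_0$ has at most linear growth, so it is virtually cyclic by Justin's theorem.

Finally, let $h_1,\dots,h_p\in K$ lie in distinct left cosets of $K_0$. The sets $h_iE_n$ are disjoint, and each has at least $n$ elements. So \eqref{eq:linear} gives $pn\le A(\kappa n+\max_i\lambda(h_i))$ for all $n\ge1$, whence $p\le A\kappa$. Therefore $K_0$ has finite index in $K$.
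\end{proof}

\section{Conclusion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $(\Omega,\mu)$ be the given coupling. The groups $G$ and $H$ are finite if $\mu(\Omega)<+\infty$, and are both infinite otherwise. This settles the case $G=\{1\}$. If $G=\Z$, apply Proposition~\ref{prop:linear} with $K=H$ and with $L$ constant, equal to $G$. From now on $|S|\ge2$, and we use the action of $H$ on $G$ and the bijections $\bar\theta_\omega$ from Section~\ref{sec:couplings}.

\medskip
\emph{An invariant graph.} For $a,b\in G$, the function $\omega\mapsto d(\bar\theta_\omega(a),\bar\theta_\omega(b))$ is $G$-invariant by \eqref{eq:theta}. View it as a random variable on $G\backslash\Omega$, with the measure normalized to a probability $\mathbb P$. Let $m(a,b)$ be its median:
\[m(a,b)=\min\Big\{R\in\mathbb N\ \Big|\ \mathbb P\big[d(\bar\theta_\omega(a),\bar\theta_\omega(b))\le R\big]\ge\tfrac12\Big\}.\]
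The symmetric function $m$ has the following properties.
\begin{itemize}
\item[(a)] It is $H$-invariant, by \eqref{eq:theta} and because $H$ preserves $\mathbb P$.
\item[(b)] For all $a$ and $R$, at most $2|B_R|$ points $b$ satisfy $m(a,b)\le R$. Indeed each $\bar\theta_\omega$ is a bijection, so $\sum_b\mathbb P[d(\bar\theta_\omega(a),\bar\theta_\omega(b))\le R]=|B_R|$.
\item[(c)] If $a,b$ lie on a standard line of type $v$, and $w\in G_{\lk(v)}$, then $m(aw,bw)=m(a,b)$. This follows from Lemma~\ref{lemma:aut}(2).
\end{itemize}
Let $\mathcal G_R$ be the graph with vertex set $G$ in which distinct points $a,b$ are adjacent when they lie on a common standard line and $m(a,b)\le R$. It is locally finite and $H$-invariant. By Lemma~\ref{lemma:cocompact} and the \v{S}varc--Milnor lemma, it suffices to find $R$ such that $\mathcal G_R$ is connected and quasi-isometric to $G$.

\medskip
\emph{Enumerating the lines.} Every point lies on exactly $|S|$ standard lines. So by Lemma~\ref{lemma:cocompact}, $H$ has finitely many orbits of pairs $(a,\ell)$, where $\ell$ is a standard line and $a\in\ell$. Hence it has finitely many orbits of lines, and the stabilizer $H_\ell$ of a line $\ell$ has finitely many orbits on $\ell$. In particular $H_\ell$ is infinite. Proposition~\ref{prop:linear}, applied with $K=H_\ell$ and $L(\omega)=\bar\theta_\omega(\ell)$, gives an infinite cyclic subgroup $\langle z\rangle$ of finite index in $H_\ell$.

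Point stabilizers are finite, so $\langle z\rangle$ acts freely on $\ell$. Let $a_0,\dots,a_{p-1}$ represent its finitely many orbits. The formula $e(kp+i)=z^k(a_i)$, for $k\in\Z$ and $0\le i<p$, defines a bijection $e:\Z\to\ell$. By (a), $m(e(j+p),e(j'+p))=m(e(j),e(j'))$. So the first condition below holds for all large $R$. Given $R$, the second then holds for all large $Q$, by (b).
\begin{equation}\label{eq:good}
\begin{aligned}
&m(e(j),e(j+1))\le R &&\text{for all }j\in\Z,\\
&m(e(j),e(j'))\le R\ \Longrightarrow\ |j-j'|\le Q\quad &&\text{for all }j,j'\in\Z.
\end{aligned}
\end{equation}
As there are finitely many $H$-orbits of lines, (a) allows us to fix $R$ and $Q$ so that every standard line admits an enumeration satisfying \eqref{eq:good}.

The group $G_{\lk(v)}$ acts freely, by right multiplication, on the set of standard lines of type $v$. Choose an enumeration satisfying \eqref{eq:good} for one line in each orbit, and translate it to the other lines. By (c), we obtain enumerations $e_\ell$ of all standard lines which satisfy \eqref{eq:good}, and such that
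\[e_{\ell w}(j)=e_\ell(j)\,w\qquad\text{if $\ell$ has type $v$ and $w\in G_{\lk(v)}$}.\]

\medskip
\emph{A new action of $G$.} For $v\in S$, define a bijection $T_v:G\to G$ by $T_v(e_\ell(j))=e_\ell(j+1)$, where $\ell$ ranges over the lines of type $v$. Then $T_v(aw)=T_v(a)w$ for all $w\in G_{\lk(v)}$. Let $u,v\in S$ be adjacent, and write $T_u(a)=au^i$ and $T_v(a)=av^j$. Then
\[T_uT_v(a)=au^iv^j=av^ju^i=T_vT_u(a).\]
So there is a right action $*$ of $G$ on the set $G$ such that $a*v=T_v(a)$ for $v\in S$.

This action is transitive, because $\langle T_v\rangle$ is transitive on every line of type $v$. It is also free. Indeed, if $g=v_1^{k_1}\cdots v_n^{k_n}$ is a non-empty reduced word, then $a*g=av_1^{l_1}\cdots v_n^{l_n}$ with all $l_i\neq0$. The word $v_1^{l_1}\cdots v_n^{l_n}$ is again reduced, so $a*g\neq a$.

Thus $\Phi(g)=1*g$ is a bijection from $G$ to the vertex set of $\mathcal G_R$. By the first condition in \eqref{eq:good}, $\Phi$ maps edges of the Cayley graph of $G$ to edges of $\mathcal G_R$, so $\mathcal G_R$ is connected. By the second, every edge of $\mathcal G_R$ has the form $\{\Phi(g),\Phi(gv^k)\}$ with $v\in S$ and $|k|\le Q$. Hence $\Phi$ is bi-Lipschitz, and the theorem follows.
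\end{proof}

\end{document}
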